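\documentclass[a4paper,10pt]{article}
\usepackage[hmarginratio=1:1, bottom=3.5cm, top=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{defn}[theo]{Definition}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Structure of Dedekind Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Skew braces are the algebraic structures behind the non-degenerate set-theoretic solutions of the Yang--Baxter equation. A skew brace is {\it Dedekind} if each of its sub-skew braces is an ideal. The finite ones are known to be centrally nilpotent [Caranti et al., arXiv:2507.23550], but a counterpart of the Dedekind--Baer classification of Hamiltonian groups has been missing, even for braces.

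We give such a classification for all hypercentral Dedekind skew braces, apart from $2$-components of finite exponent, for which we prove a structure theorem. In particular:
\begin{itemize}
\item Dedekind skew braces of odd order are two-sided. Their primary components form six explicit families, one of which exists only for the primes $3$ and $5$.
\item The non-periodic hypercentral Dedekind skew braces arise from anisotropic forms in at most two variables, and have class at most $2$.
\item A finite Dedekind skew brace is generated by its centre and a bounded number of further elements (three, if the order is odd), and the third term of its lower central series is cyclic.
\end{itemize}
\end{abstract}

\medskip
\noindent{\bf Keywords}\quad Dedekind skew brace; Hamiltonian ring; central nilpotency; Yang--Baxter equation

\medskip
\noindent{\bf 2020 Mathematics Subject Classification}\\
{\it Primary}: 16T25, 16N40\\
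{\it Secondary}: 20D15, 20F18, 15A63

\section{Introduction}

Rump \cite{Rump} introduced braces in order to study the involutive set-theoretic solutions of the Yang--Baxter equation (YBE), and Guarnieri and Vendramin \cite{GV} extended the notion so as to cover all non-degenerate solutions. A {\it skew brace} is a set $B$ with two group operations $+$ and $\circ$ linked by the law
$$x\circ(y+z)=x\circ y-x+x\circ z.$$
It is a {\it brace} when $+$ is commutative. Every group is a skew brace, with $\circ$ equal to $+$, and so is every radical ring, with $x\circ y=x+y+xy$. In general, however, the product $x\ast y=-x+x\circ y-y$ is not associative and does not distribute on the right, and this is the source of most difficulties in the theory.

A skew brace is {\it Dedekind} if each of its sub-skew braces is an ideal. The model is the theorem of Dedekind and Baer: a non-abelian group whose subgroups are all normal is the direct product of a quaternion group of order $8$ and a periodic abelian group without elements of order $4$ (see \cite{Robinson}, 5.3.7). Dedekind braces were introduced by Ballester-Bolinches, Esteban-Romero, Kurdachenko and P\'erez-Calabuig \cite{BEKP1,BEKP2}. They proved that the finite ones are centrally nilpotent, and studied those whose additive group is elementary abelian or non-periodic. Caranti, Del Corso, Di Matteo, Ferrara and Trombetti \cite{CDDFT} extended the nilpotency theorem to skew braces, and proved hypercentrality in the locally finite, soluble and hypermultipermutational cases. They also observed that the nilpotency class is unbounded, and their examples led them to doubt that a classification comparable with Baer's could exist (see \cite{CDDFT}, Section~3).

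In this paper we show that a classification does exist. Dedekind skew braces turn out to be very close to rings, a single cyclic ideal accounts for the unbounded class, and the rest of the structure lives on a vector space of bounded dimension. Our results are the following.

\begin{itemize}
\item {\it In a Dedekind skew brace of odd order the product $\ast$ is associative and distributes on both sides, and both groups have class at most $2$.}\\
This follows from Theorem \ref{linear}, which at the prime $2$ applies to an ideal of index at most~$4$. In particular, every Dedekind brace of odd order is a nilpotent ring.

\item {\it For $p$ odd, the locally finite Dedekind skew braces of $p$-power exponent are exactly the members of six explicit families.}\\
This is Theorem \ref{main}. Four families are governed by a quadratic form and one by a binary cubic form. The last corresponds to plane cubics with very few rational points, and the Hasse bound confines it to $p\leq5$.

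\item {\it A non-periodic hypercentral skew brace is Dedekind if and only if it is built from anisotropic forms in at most two variables.}\\
See Theorem \ref{large}, which has no restriction on the primes and also covers primary components of infinite exponent. It replaces the necessary conditions found in \cite{BEKP2} and \cite[Corollary 3.12]{CDDFT} for multipermutational level $2$ by a full description. It also leads to a positive answer to the third part of \cite[Question 3.13]{CDDFT} (Corollary \ref{nilp}), and to a description of Dedekind structure skew braces (Corollary \ref{sol}).

\item {\it Every finite Dedekind skew brace is a central product of an abelian group and a skew brace with a bounded number of generators.}\\
This is Corollary \ref{baer}, and the bound is $3$ for odd order. It comes from Theorem \ref{uniform}, which holds for all primes.
\end{itemize}

Once the product is known to be bilinear, the problem comes close to a classical one. Rings whose subrings are ideals ({\it Hamiltonian} rings) were studied by Kruse \cite{KruseT,Kruse} and Andrijanov \cite{And}, after work of R\'edei \cite{Redei}, and the braces in our list are among the rings they classified. We do not use their results, since we need to handle a non-abelian addition as well. Our anisotropic skew braces generalize Kruse's almost null rings and the extraspecial braces that appear in \cite{BEKP1}.

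We do not obtain an explicit list for $2$-components of finite exponent, and we do not decide when two members of our families are isomorphic. In the infinite case we always assume hypercentrality. The notation and the elementary facts we need are collected in the next section.

\section{Preliminaries}

Let $B$ be a skew brace. For $x,y\in B$ we put
$$\lambda_x(y)=-x+x\circ y,\quad \iota_x(y)=x+y-x,\quad x\ast y=\lambda_x(y)-y,\quad [x,y]_+=\iota_x(y)-y.$$
The map $\lambda:(B,\circ)\to\operatorname{Aut}(B,+)$ is a homomorphism, and
\begin{equation}\label{star}
x\ast(y+z)=x\ast y+y+x\ast z-y,\qquad (x\circ y)\ast z=x\ast(y\ast z)+y\ast z+x\ast z.
\end{equation}
We write $\gen X$, $\gen X_+$ and $\gen X_\circ$ for the sub-skew brace, the additive subgroup and the multiplicative subgroup generated by $X$. The words {\it order}, {\it exponent}, {\it periodic} and {\it cyclic} refer to the additive group unless we say otherwise. An {\it ideal} is a $\lambda$-invariant subgroup which is normal in both groups.

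The {\it centre} $Z(B)$ is the ideal of all $x$ with $x\ast y=y\ast x=[x,y]_+=0$ for every $y$, and $B$ is {\it abelian} if $B=Z(B)$. The upper central series $Z_\alpha(B)$, {\it central nilpotency} and {\it hypercentrality} are defined from the centre as for groups. If $X$ is an element or a subset, $[X,B]$ is the smallest ideal modulo which $X$ is central. The ideal $B'=[B,B]$ is additively generated by the elements $x\ast y$ and $[x,y]_+$. We use the following known facts.
\begin{itemize}
\item[(F1)] If $x\ast x=0$, then $\gen x=\gen x_+$ (\cite{CDDFT}, Lemma 2.1).
\item[(F2)] A sub-skew brace containing $x\ast y$, $y\ast x$ and $[x,y]_+$ for each of its elements $x$ and each $y\in B$ is an ideal (\cite{CDDFT}, Lemma 2.2).
\item[(F3)] A Dedekind skew brace is centrally nilpotent if it is finite or almost polycyclic. It is hypercentral if it is locally finite, soluble or hypermultipermutational (\cite{CDDFT}, Corollary~3.7).
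\item[(F4)] A hypercentral Dedekind skew brace with torsion-free additive group is abelian (\cite{CDDFT}, Corollary 3.10).
\item[(F5)] In a hypercentral skew brace, the finitely generated sub-skew braces are centrally nilpotent and have polycyclic additive group. The periodic elements form a locally finite ideal, which is the direct product of its primary components (see \cite{BEFPT}).
\end{itemize}

By a {\it $p$-skew brace} we mean a locally finite skew brace whose additive group is a $p$-group. By (F5), a periodic hypercentral skew brace is Dedekind if and only if it is a direct product of Dedekind $p$-skew braces for distinct primes $p$. In a Dedekind $p$-skew brace $B$, ideals of order $p$ are central by (F3). Moreover $[I,B]\neq I$ for every finite ideal $I\neq\{0\}$, because $I$ has a sub-skew brace of index $p$.

\begin{lem}\label{z2}
Let $B$ be a skew brace and $b\in Z_2(B)$. Then $y\mapsto b\ast y$ is a homomorphism $(B,+)\to Z(B)$ that vanishes on $B'$. For all $y\in B$ and $m\in\Z$,
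$$(mb)\ast y=m(b\ast y),\qquad y\ast(mb)=m(y\ast b),\qquad [mb,y]_+=m[b,y]_+.$$
\end{lem}
\begin{proof}
The elements $b\ast y$, $y\ast b$ and $[b,y]_+$ are central, and $mb$ agrees with the $m$-th multiplicative power of $b$ modulo $Z(B)$. So \eqref{star} gives additivity and the three formulas. As $b$ commutes multiplicatively with any $x$ modulo $Z(B)\leq\Ker(\lambda)$, the maps $\lambda_b$ and $\lambda_x$ commute. Hence $b\ast\lambda_x(y)=\lambda_x(b\ast y)=b\ast y$, that is, $b\ast(x\ast y)=0$. Additive commutators are mapped to $0$ as well.
\end{proof}

Put $\pp=p$ if $p$ is odd and $\pp=4$ if $p=2$. Two standard facts will be used without comment. If $\chi\equiv1\pmod\pp$, then $k\mapsto1+\chi+\ldots+\chi^{k-1}$ induces a permutation of $\Z/p^m\Z$ that preserves divisibility by $p$. An endomorphism of an abelian $p$-group of finite exponent that maps every subgroup into itself is multiplication by an integer.

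\subsection*{Some linear algebra}

By the Chevalley--Warning theorem \cite{Serre}, any $d$ quadratic forms on an $\F_p$-space of dimension greater than $2d$ have a common non-trivial zero. For $p$ odd we also need the following remark on a quadratic form with polar form $b$.
\begin{itemize}
\item[(Q)] If the zeros outside the radical of $b$ lie in a proper subspace, then there are none, so the set of zeros is the radical of $b$.
\end{itemize}
Indeed, if $v$ is such a zero and $b(u,v)\neq0$, then some $u+tv$ is another one, and these vectors $u$ span the space.

Now let $V$ and $W$ be $\F_p$-spaces, and let $\beta,\omega:V\times V\to W$ be bilinear, with $\omega$ alternating. Put
$$q(v)=\beta(v,v),\qquad D(v)=\beta(v,V)+\beta(V,v)+\omega(v,V),\qquad D(U)=\sum_{v\in U}D(v).$$
We write $u\perp v$ if $\beta(u,v)=\beta(v,u)=\omega(u,v)=0$. This holds whenever $D(u)\cap D(v)=0$. In vector spaces, angle brackets denote the linear span.

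\begin{lem}\label{L1}
Let $U_0<U\leq V$ be subspaces, where $p$ is odd or $U_0=0$. If $D(v)=\gen{q(v)}$ for all $v\in U\setminus U_0$, then $\dim D(U)\leq1$.
\end{lem}
\begin{proof}
Otherwise there are $u,v\in U\setminus U_0$ with $q(u),q(v)$ independent, and then $u\perp v$. For a suitable sign $u\pm v\notin U_0$, so $q(u)\in D(u\pm v)=\gen{q(u)+q(v)}$, a contradiction.
\end{proof}

\begin{lem}\label{L2}
Let $p$ be odd and let $\pi:V\to W$ be a linear map such that
\begin{equation}\label{ast}
D(v)\leq\gen{q(v),\pi(v)}\qquad\text{for all }v\in V.
\end{equation}
Then $\dim D(V)\leq2$. If equality holds, then $\pi(V)\leq D(V)$.
\end{lem}
\begin{proof}
The hypothesis passes to subspaces of $V$ and quotients of $W$.

(a) {\it $D(V)$ is spanned by $q(V)$.} Factoring out this span, assume $q=0$, so that both maps are alternating. If one of them has a value $z\neq0$ at $(u,v)$, then $z\in D(x)\leq\gen{\pi(x)}$ for all non-zero $x\in\gen{u,v}$. Thus $\pi$ embeds a plane into a line, which is absurd.

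(b) {\it If $\dim D(V)\geq2$, then $\pi(V)\leq D(V)$.} Indeed, $D(v)=\gen{q(v)}$ whenever $\pi(v)\notin D(V)$, so this follows from Lemma \ref{L1}.

(c) {\it If $\dim V=2$, then $\dim D(V)\leq2$.} Otherwise, by (a), we may identify $D(V)$ with the symmetric square of $V$ so that $q(x)=x^2$. For $x\neq0$ the plane $xV$ lies in $D(x)$, and hence $xV=\gen{x^2,\pi(x)}$. Take a basis $u,v$ and write $\pi(u)=uu'$, $\pi(v)=vv'$. As $u\pm v$ divides $uu'\pm vv'$, it divides $v'-u'$. This holds for both signs, so $v'=u'$ and $\pi(x)=xu'$ for all $x$. But then $\pi(x)\in\gen{x^2}$ for some $x\neq0$, a contradiction.

Finally, suppose $q(u_1),q(u_2),q(u_3)$ are independent. Applying (a)--(c) to $\gen{u_i,u_j}$ gives $\pi(u_i)\in\gen{q(u_i),q(u_j)}$ for both $j\neq i$. Hence $D(u_i)=\gen{q(u_i)}$, and the $u_i$ are pairwise orthogonal. Then $D(u_1+u_2+u_3)$ has dimension $3$, against \eqref{ast}.
\end{proof}

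\begin{lem}\label{L3}
Let $p$ be odd and $W=\F_p$. Let $\ell,\rho$ be linear forms on $V$ such that $\rho$ is non-zero on $H=\Ker(\ell)$, and put $Q=q-\ell\rho$. Suppose that $D(H)\neq0$, and that $v\perp H$ for each zero $v\notin H$ of $Q$. Then all zeros of $Q$ lie in $H$.
\end{lem}
\begin{proof}
Let $Q(v)=0$ and $\ell(v)=1$. Then $v\perp H$, so $K=\{y\in H:y\perp H\}$ is a proper subspace of $H$, and $Q(v+y)=q(y)-\rho(y)$ for $y\in H$. Thus $q(y)=\rho(y)$ implies $y\in K$, and so $q(y)=\rho(y)=0$. By rescaling, no $y\in H$ has both $q(y)$ and $\rho(y)$ non-zero. Hence $q$ vanishes on $H\setminus\Ker(\rho)$, and therefore on $H$, because lines have at least three points. It follows that $H\cap\Ker(\rho)\leq K$. Now $\beta$ and $\omega$ are alternating on $H$ and $K$ has codimension at most $1$ in $H$, so $K=H$, a contradiction.
\end{proof}

\section{Dedekind skew braces and nilpotent rings}

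In this section $B$ is a Dedekind $p$-skew brace, for an arbitrary prime $p$. We put
$$\Phi=B'+\gen{px:x\in B}_+,\qquad \Omega=\{b\in\Phi:pb=0\},\qquad S(x)=\gen{px}_++\gen{x\ast x}_+.$$
Everything in the paper rests on the fact that every additive subgroup of $\Phi$ is an ideal.

\begin{lem}\label{frat}
\begin{itemize}
\item[\textnormal{(1)}] If $b\in\Phi$, then $b\ast b\in\gen{\pp b}_+$ and $\gen b=\gen b_+=\gen b_\circ$. In particular, $\Omega\leq Z(B)$.
\item[\textnormal{(2)}] $[x,B]\leq S(x)$ for every $x\in B$.
\item[\textnormal{(3)}] $(\Phi,+)$ is abelian.
\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose first that $pb=0$, and let $I=\gen{b\ast b}$. By (F1), $\gen b/I$ has order at most $p$, so $b$ is central modulo $I$. Hence Lemma \ref{z2} applies to $b$ in $B/[I,B]$. There the map $y\mapsto b\ast y$ vanishes on $B'$, and $b\ast(py)=(pb)\ast y=0$, so $b\ast b=0$. This means that $I=[I,B]$, whence $I=\{0\}$ and $\gen b=\gen b_+$.

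In general $\gen{pb}_+$ is an ideal by induction on the order of $b$, and factoring it out gives $\gen b=\gen b_+$ and $b\ast b\in\gen{pb}_+$. If $p=2$, then modulo $\gen{4b}_+$ we have $b\in Z_2(B)$ and $2b\in Z(B)$, so the same argument gives $b\ast b\in\gen{4b}_+$. Thus $\lambda_b(b)=\chi b$ with $\chi\equiv1\pmod\pp$, and the multiplicative powers $(1+\chi+\ldots+\chi^{k-1})b$ exhaust $\gen b_+$.

(2) By (1), $S(x)$ is an ideal, and modulo it $\gen x$ has order at most $p$.

(3) The maps $\lambda_x$ and $\iota_y$ leave each cyclic subgroup of $\Phi$ invariant, so their restrictions to $\Phi$ all commute. Since $\iota_{x\ast y}=\lambda_x\iota_y\lambda_x^{-1}\iota_y^{-1}$, it follows that $B'$ centralizes $\Phi$ in $(B,+)$. If the Dedekind group $(\Phi,+)$ were non-abelian, it would have exponent $4$. Then each $\iota_{2x}$ would also be trivial on $\Phi$, so $\Phi$ would centralize itself, a contradiction.
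\end{proof}

Assume now that $B$ has finite exponent. Then $\lambda_x$ and $\iota_x$ act on $\Phi$ as multiplication by integers $\chi(x)$ and $\kappa(x)$, which may be taken congruent to $1$ modulo $p$. Let $\alpha$ be one of these two maps, let $\varepsilon$ be the corresponding integer, and write $\alpha(y)=u+y$, so that $u=x\ast y$ or $u=[x,y]_+$. Expanding $p(u+y)=\alpha(py)$ gives
\begin{equation}\label{power}
\big(1+\kappa(y)+\ldots+\kappa(y)^{p-1}\big)u=(\varepsilon-1)py.
\end{equation}

\begin{defn}
We call $B$ {\it positive} if all the integers $\chi(x)$ and $\kappa(x)$ can be taken congruent to $1$ modulo $\pp$. This is automatic when $p$ is odd.
\end{defn}

\begin{lem}\label{index4}
A Dedekind $2$-skew brace of finite exponent has a positive ideal of index at most $4$.
\end{lem}
\begin{proof}
We may assume $2\Phi\neq\{0\}$. Modulo $4$, the maps $\kappa$ and $\chi$ are homomorphisms to $\{\pm1\}$ from $(B,+)$ and $(B,\circ)$, respectively. Both are trivial on $\Phi$ by Lemma \ref{frat}, since each $b\in\Phi$ is central, or has order at least $4$ and satisfies $b\ast b\in\gen{4b}_+$. So they factor through the abelian skew brace $B/\Phi$, and their common kernel is the required ideal.
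\end{proof}

\begin{theo}\label{linear}
Let $B$ be a positive Dedekind $p$-skew brace of finite exponent.
\begin{itemize}
\item[\textnormal{(1)}] $(B/\Omega,+)$ is abelian, all its subgroups are ideals, and $\Phi$ is central in $(B,+)$.
\item[\textnormal{(2)}] $p(x\ast y)\in\gen{p^2x}_+\cap\gen{p^2y}_+$ for all $x,y\in B$.
\item[\textnormal{(3)}] Write $(B/\Omega,+)=\gen{a+\Omega}_+\oplus N/\Omega$, where $a+\Omega$ has maximal order $p^m$, and let $\ell:B\to\Z/p^m\Z$ be the first coordinate. There are $c\in\pp\Z$ and a biadditive map $\beta:B\times B\to\Omega$, vanishing when either argument is in $\Phi$, such that
$$x\ast y=c\,\ell(x)\ell(y)a+\beta(x,y)\qquad\text{for all }x,y\in B.$$
\end{itemize}
\end{theo}
\begin{proof}
By positivity, the coefficient of $u$ in \eqref{power} is $p$ times an integer prime to $p$. Hence
\begin{equation}\label{pu}
p(x\ast y),\ p[x,y]_+\in\gen{\pp py}_+.
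\end{equation}
In particular $x\ast x\in\gen{px}_++\Omega$, so $S(x)\leq\gen{px}_++\Omega$. Lemma \ref{frat} (2) now gives (2), and shows that every additive subgroup of $B/\Omega$ is an ideal. It also shows that $\Phi$ is generated by $\Omega$ and the elements $px$.

Suppose that $u=[x,y]_+$ satisfies $pu\neq0$. Factoring out $\gen{p^2u}_+$, which preserves \eqref{pu}, we may assume that $u$ has order $p^2$. The group $G=\gen{x,y}_+$ has derived subgroup $\gen u_+$, and $\gamma_3(G)$ lies in the central subgroup $\gen{pu}_+$. Choose the generators $x,y$ of $G$ with the sum of their orders minimal, and let $y$ have the smaller order, say $pk$. By \eqref{pu}, $pu$ lies in both $\gen{\pp px}_+$ and $\gen{\pp py}_+$. Therefore $\pp p$ divides $k$, and $ky=ktx$ for some integer $t$. As $p^2$ divides $\binom k2$ and $p$ divides $\binom k3$, the Hall--Petrescu formula shows that $g\mapsto kg$ is an endomorphism of $G$. So $k(y-tx)=0$, against minimality.

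Thus all additive commutators lie in $\Omega$. Consequently each $px$ is central in $(B,+)$, and (1) follows.

By \eqref{star} and (1), the map $y\mapsto x\ast y$ is additive. Hence $p(x\ast y)=(\chi(x)-1)py$, so $\lambda_x$ acts on $B/\Omega$ as multiplication by $\chi(x)$. Put $c=\chi(a)-1$ and compute in $B/\Omega$, where $\gen a_+$ and $N$ are ideals with zero intersection. For $y\in N$ we get $a\ast y=y\ast a=0$, that is, $cy=0$ and $\chi(y)\equiv1\pmod{p^m}$. The $k$-th multiplicative power of $a$ is $ta$, where $t=1+\chi(a)+\ldots+\chi(a)^{k-1}$, and $\chi(a)^k=1+ct$. These powers exhaust $\gen a_+$, so $\chi(x)\equiv1+c\,\ell(x)\pmod{p^m}$ for all $x$. Back in $B$, this means that
$$\beta(x,y):=x\ast y-c\,\ell(x)\ell(y)a$$
lies in $\Omega$. The last term is well defined because $p$ divides $c$.

Clearly $\beta$ is additive in $y$, and it vanishes when either argument is in $\Omega$. So it vanishes for $y\in\Phi$. From
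$$x\ast(x'\ast y)=c^2\ell(x)\ell(x')\ell(y)a,\qquad \ell(x\circ x')=\ell(x)+\ell(x')+c\,\ell(x)\ell(x')$$
and \eqref{star} we obtain $\beta(x\circ x',y)=\beta(x,y)+\beta(x',y)$. Modulo $\Omega$, every element of $\Phi$ has the form $px$, and this is a multiplicative $p$-th power because $\chi(x)\equiv1\pmod\pp$. Hence $\beta(\cdot,y)$ factors through $B/\Phi$, where the two operations coincide.
\end{proof}

\begin{cor}\label{twosided}
In a Dedekind skew brace of odd order, $\ast$ is biadditive and associative, and both groups are nilpotent of class at most $2$. The skew brace is two-sided, that is, $(x+x')\circ y=x\circ y-y+x'\circ y$ always holds. If it is a brace, then $(B,+,\ast)$ is a nilpotent ring.
\end{cor}
\begin{proof}
Apply Theorem \ref{linear} to each primary component. Both triple products equal $c^2\ell(x)\ell(x')\ell(y)a$, all products are additively central, and both groups of $B/\Omega$ are abelian.
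\end{proof}

\begin{rem}
Positivity is needed in Theorem \ref{linear}. For $n\geq3$, the brace on $\Z/2^n\Z$ with $x\circ y=x+(-1)^xy$ is Dedekind (\cite{CDDFT}, Example 3.14), but $2\ast1=0$ while $2(1\ast1)=-4$.
\end{rem}

\section{The classification for odd primes}

In this section $p$ is odd. We first describe the skew braces that Theorem \ref{linear} leaves to be examined. Angle brackets will denote subgroups of the abelian group $M$ below.

\begin{defn}\label{datum}
Let $M=\gen a\oplus N$ be an abelian group of exponent $p^n$, where $a$ has order $p^n$. Let $\ell:M\to\Z/p^n\Z$ be the first coordinate, and put $W=\{x\in M:px=0\}$. A {\it datum} on $M$ consists of an integer $c\in p\Z$ with $pcN=0$ and biadditive maps $\beta,\omega:M\times M\to W$, with $\omega$ alternating, whose values lie in the radical $\Rad=\{x\in M:D(x)=0\}$. We put
\begin{equation}\label{prod}
xy=c\,\ell(x)\ell(y)a+\beta(x,y),\qquad x\dotplus y=x+y+\tfrac12\omega(x,y),\qquad x\circ y=(x\dotplus y)+xy.
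\end{equation}
\end{defn}

The product $xy$ is associative and nilpotent, its values lie in $\Rad$, and it annihilates the values of $\omega$. Hence $(M,\dotplus)$ is a group, the maps $\lambda_x(y)=y+xy$ are automorphisms of it, and $\lambda_{x\circ y}=\lambda_x\lambda_y$. So $(M,\dotplus,\circ)$ is a $p$-skew brace, in which $x\ast y=xy$ and $[x,y]_+=\omega(x,y)$. From now on $x^2$ means $xx$. By (F2) and Lemma \ref{frat}, this skew brace is Dedekind if and only if
\begin{equation}\label{crit}
xy,\ yx,\ \omega(x,y)\in S(x)=\gen{px,x^2}\qquad\text{for all }x,y\in M.
\end{equation}
We use the notation $q$ and $D$ of Section 2 for the pair $\beta,\omega$, and we put
$$\pi(x)=p^{n-1}x,\qquad w=\pi(a),\qquad \rho(x)=c\big(x-\ell(x)a\big),$$
$$Q(x)=x^2-c\,\ell(x)x=q(x)-\ell(x)\rho(x).$$
The maps $\beta,\omega,\pi,\rho,Q$ take values in $W$ and factor through $V=M/pM$. Note that $Q(x)\in S(x)$.

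\begin{theo}\label{main}
Let $p$ be odd. A non-zero $p$-skew brace of finite exponent is Dedekind if and only if it comes from a datum of one of the following types.
\begin{itemize}
\item[\textnormal{(I)}] The values of $\beta,\omega,\rho$ lie in $\gen z$ for some $z\in W$, and every zero of $Q$ lies in $\Rad\cap\Ker(\rho)$.

\item[\textnormal{(II)}] $n\geq2$, $p^{n-1}$ divides $c$, and the values of $\beta,\omega,\rho$ lie in $\gen z$ for some $z\in W$. The zeros of $Q$ form a subgroup $\gen e+R$, where $\pi(e)=z$ and $R\leq\Rad\cap\Ker(\pi)$.

\item[\textnormal{(III)}] $n\geq2$, $\pi(N)=0$ and $D(N)\leq\gen w$. Every $y\in N$ with $y^2=0$ lies in $\Rad\cap\Ker(\rho)$. Either $\rho=0$ or $p^{n-2}$ divides $c$.

\item[\textnormal{(IV)}] $n\geq3$ and $N=\gen e\oplus N_1$, where $e$ has order $p^{n-1}$, $p^{n-2}N_1=0$, and $D(N_1)+\gen{e^2}\leq\gen w$. Modulo $\gen w$, the elements $q(a)$, $ae$, $ea$, $\omega(a,e)$ are multiples of $p^{n-2}e$, with $q(a)\not\equiv0$ and $ae+ea\equiv ce$. Every $y\in N$ with $y^2=0$ lies in $\Rad$ and satisfies $p^{n-2}y=0$.

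\item[\textnormal{(V)}] $n\geq2$, $c=0$ and $N=\gen e\oplus R$, where $e$ has order $p^n$ and $R\leq\Rad\cap\Ker(\pi)$. The values of $\beta,\omega$ lie in $\pi(M)$, and the binary cubic form $\det\big(\pi(x),x^2\big)$ on $M/\Ker(\pi)$ has no non-trivial zero.

\item[\textnormal{(VI)}] $p\in\{3,5\}$, $n\geq2$, $c=0$ and $N=\gen e\oplus N_1$, where $e$ has order $p^n$, $\pi(N_1)=0$ and $N_1=\gen u+R$ with $R\leq\Rad$. The values of $\beta,\omega$ lie in $\pi(M)$, and
$$u^2=\pi(e),\qquad D(u)=\gen{u^2},\qquad au+ua=eu+ue=0.$$
If $(a+Xe)^2=g_1(X)\pi(a)+g_2(X)\pi(e)$, then the polynomial $g=Xg_1-g_2$ has degree $3$ and takes no non-zero square value on $\F_p$. Moreover $D(a+te)\leq\gen{\pi(a+te)}$ for each root $t\in\F_p$ of $g$.
\end{itemize}
\end{theo}

In types (I)--(IV), the condition on zeros says that a quadratic form is induced from an anisotropic one. Such a form lives in dimension at most $2$, where it is $0$, a non-zero multiple of $X^2$, or the norm form of $\F_{p^2}$.

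For the proof we need to compare the conditions \eqref{crit} for different lifts of one vector of $V$.

\begin{lem}\label{lifts}
Let $M=M_1\oplus M_2$, where $M_1\neq0$ is a direct sum of cyclic groups of order $p^n$ and $p^{n-1}M_2=0$. Let $y\in M_2$ and $z\in E\leq W$, and suppose that $E\leq\gen{z,px}$ for all $x\in y+pM$. If $E\neq\gen z$, then $M_1$ is cyclic, $y$ has order $p^{n-1}\geq p^2$, $\gen z=p^{n-1}M_1$ and $E=\gen{z,p^{n-2}y}$.
\end{lem}
\begin{proof}
For each $x\in y+pM$ we have $E=\gen z\oplus s(x)$, where $s(x)=W\cap\gen{px}$ is non-zero. So $y$ has order $p^j$ with $2\leq j<n$. For $m\in M_1$ we have $s(y+p^{n-j}m)=\gen{p^{j-1}y+p^{n-1}m}$. Hence $M_1$ is cyclic and $E=\gen{p^{j-1}y}\oplus p^{n-1}M_1$. Every line of $E$ other than $p^{n-1}M_1$ has now occurred as some $s(x)$, so $\gen z=p^{n-1}M_1$. If $j<n-1$ and $m$ generates $M_1$, then $s(y+pm)=\gen z$, a contradiction.
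\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be Dedekind of exponent $p^n$. By Theorem \ref{linear}, the operation $x+y-\frac12[x,y]_+$ turns $B$ into an abelian group $M$ with the same cyclic subgroups (a device of Baer \cite{Baer}), and $xy=x\ast y$ and $\omega(x,y)=[x,y]_+$ are biadditive on $M$.

Take any decomposition $M=\gen a\oplus N$ with $a$ of order $p^n$, and let $y,y'\in N$. Since $\gen y$ meets $\gen a$ and $\gen{a+y'}$ trivially, Theorem \ref{linear} (2) shows that $p$ annihilates $ay$, $ya$ and $(a+y')y$. It also shows that $pa^2=pca$ for some $c\in p\Z$, and that $pca=p(a+y)a\in\gen{a+y}$, which forces $pcy=0$. So the product has the form \eqref{prod}. The values of $\beta$ and $\omega$ lie in $\Omega\leq Z(B)$, and hence we have a datum.

If $n=1$, then $D(x)=\gen{x^2}$ for all $x$, and Lemma \ref{L1} gives type (I). Let $n\geq2$, and let $H$ be the kernel of $\pi$ on $V$.

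\medskip
\noindent{\bf Case A: $\pi(M)$ is not cyclic.} Here $N$ has exponent $p^n$, so $ca\in W$. Absorbing the first term of the product into $\beta$, we take $c=0$, and we are then free to change $a$ and $N$. Condition \eqref{ast} holds, by \eqref{crit} for $v\notin H$ and by Lemma \ref{lifts} for $v\in H$. Thus $\dim D(V)\leq2$ by Lemma \ref{L2}.

Suppose $D(V)=\gen z$. If every zero of $q$ is in the radical, we have type (I). Otherwise each zero $v$ outside the radical has $\gen{\pi(v)}=\gen z\neq0$. These vectors do not span $V$, so by (Q) the zeros form a subspace $I$. Then $\pi(I)=\gen z$ and $I\cap H$ lies in the radical, which is type (II).

Suppose now that $\dim D(V)=2$, so that $D(V)=\pi(V)$. By Lemma \ref{L1}, $L=D(H)$ has dimension at most $1$. The zeros of $q$ in $H$ lie in the radical, so they form a subspace $H_0$ of codimension $h\leq2$ in $H$.

\smallskip
\noindent{\it A1: some $e\notin H$ satisfies $D(e)+L\leq\gen{\pi(e)}$.} Put $z=\pi(e)$, and choose $a$ and $N$ so that $N$ maps onto $H_1=H+\gen e$. Then $D(H_1)=\gen z$ and $a^2\in ca+\gen z$, for a new $c\in p^{n-1}\Z$ with $ca\neq0$. Write the product in the form \eqref{prod} with this $c$. Now $\beta,\omega,\rho$ have values in $\gen z$, and $\rho(H_1)\neq0$. If $v\notin H_1$ and $Q(v)=0$, then $v^2\in\gen{\pi(v)}$ and $z\notin\gen{\pi(v)}$, so $v\perp H_1$. By Lemma \ref{L3} and (Q), the zeros of $Q$ form a subspace $I$ of $H_1$, and $I\cap H=H_0$. We get type (I) if $I\leq H$, and type (II) otherwise.

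\smallskip
\noindent{\it A2: there is no such $e$.} If $h=0$, then $L=0$ and $q(v)\notin\gen{\pi(v)}$ for all $v\notin H$, which is type (V). Let $h\geq1$ and work modulo $H_0$. The polar form of $q$ has values in $L$ on $V\times H$ and is non-degenerate on $H$. So $V=E\oplus H$, where $E$ is a plane and $xu+ux=0$ for $x\in E$, $u\in H$. Choose $e\in E$ with $\gen{\pi(e)}=L$. Then $q(e)\notin L$, since we are not in case A1.

Call a line $\gen x$ of $E$ {\it invariant} if $q(x)\in\gen{\pi(x)}$, or equivalently if $D(x)\leq\gen{\pi(x)}$. Distinct invariant lines are orthogonal. There are at most two of them, since three would give $\beta(E,E)=0$. If $x\in E\setminus\gen e$ and $0\neq u\in H$, then $D(x+u)$ contains $2q(u)\notin\gen{\pi(x)}$, so \eqref{ast} gives
\begin{equation}\label{nopoint}
q(x)+q(u)\notin\gen{\pi(x)}.
\end{equation}
If $h=2$, then $q(u)$ runs over all non-zero elements of $L$, so all $p$ lines other than $\gen e$ are invariant, a contradiction. Hence $H=\gen u$. Scale $e$ so that $\pi(e)=q(u)$, complete it to a basis $a,e$ of $E$, and lift these vectors to $M$. The polynomial $g$ has degree $3$ because $q(e)\notin L$. Its roots correspond to the invariant lines, and \eqref{nopoint} says that it takes no non-zero square value.

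To obtain type (VI) it remains to bound $p$. If $g=k(X-t_1)^2(X-t_2)$, then each of the $(p-1)/2$ values of $t$ for which $k(t-t_2)$ is a non-zero square must equal $t_1$, so $p=3$. Otherwise $g$ is separable and has at most one root in $\F_p$, so the elliptic curve $Y^2=g(X)$ has at most two rational points. By Hasse's theorem \cite[V.1.1]{Sil} it has at least $p+1-2\sqrt p$, whence $p\leq5$.

\medskip
\noindent{\bf Case B: $\pi(M)=\gen w$.} Now $\pi(N)=0$ and $H$ is the image of $N$. We first rewrite \eqref{crit}. For $x\in a+N$ we have $M=\gen x+N$ and $S(x)\cap W=\gen{w,Q(x)}$. So the conditions for vectors outside $H$ are equivalent to
\begin{equation}\label{C1}
\beta(v,H)+\beta(H,v)+\omega(v,H)\leq\gen{w,Q(v)}\qquad(v\in V\setminus H).
\end{equation}
Let $y\in N$ and $x\in y+pM$. Then $S(x)=\gen{px,q(y)}$, and
$$xa=cx+\beta(y,a)-\rho(y),\qquad ax=cx+\beta(a,y)-\rho(y).$$
Define $D'$ like $D$, with $\beta(u,v)-\ell(u)\rho(v)-\ell(v)\rho(u)$ in place of $\beta(u,v)$. The remaining conditions in \eqref{crit} become
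\begin{equation}\label{C2}
D'(y)\leq\gen{px,q(y)}\qquad(y\in N,\ x\in y+pM).
\end{equation}
Call $y$ {\it exceptional} if $D'(y)\neq\gen{q(y)}$. By Lemma \ref{lifts}, such an element has order $p^{n-1}\geq p^2$, and satisfies $\gen{q(y)}=\gen w$ and $D'(y)=\gen{w,p^{n-2}y}$.

Suppose $D(H)\leq\gen w$. If $\rho(y)\neq0$ for some $y\in N$, then $y$ is exceptional, so $y^2\neq0$, and $p^{n-2}$ divides $c$ because $pcy=0$. If $y^2=0$, then $\rho(y)=0$ and $D(y)=D'(y)=0$. This is type (III).

Assume from now on that $D(H)\not\leq\gen w$. We claim that the values of $\beta,\omega,\rho$ lie in $\gen{z,w}$ for some non-zero $z\in W\cap N$. If $\rho=0$, this follows from \eqref{C1} and Lemma \ref{L1}, applied modulo $\gen w$. If $\rho\neq0$, then $w\in\gen{pca}$, and the quotient by the ideal $\gen{pca}$ falls under Case A, its map $\pi$ being multiplication by $c$ up to a unit. In this quotient all products and commutators lie in the sum of $\gen{ca+q(a)}$ and the image of $D(H)$, which is a non-zero subgroup of $N$. By Lemma~\ref{L2}, this sum has dimension $2$ and contains $cM$. Its intersection with $N$ is therefore a line $\gen z$ containing the images of $D(H)$, $cN$ and $q(a)$. The claim follows.

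Thus $Q$ modulo $\gen w$ is a quadratic form. Let $I$ be its set of zeros. If $\rho\neq0$, then $I\subseteq H$ by \eqref{C1} and Lemma \ref{L3}. If $\rho=0$, then $I\setminus H$ lies in the radical of the polar form by \eqref{C1}. In both cases (Q) shows that $I$ is this radical. In particular,
\begin{equation}\label{polar}
\beta(a,v)+\beta(v,a)\equiv\rho(v)\pmod{\gen w}\qquad(v\in I\cap H).
\end{equation}
If $v\in I\cap H$ is not exceptional, then $D'(v)\leq\gen w$, so the left side is also congruent to $2\rho(v)$. Hence
\begin{equation}\label{nonex}
\rho(v)=0\quad\text{and}\quad D(v)=\gen{q(v)}\leq\gen w\qquad(v\in I\cap H\text{ not exceptional}).
\end{equation}

\noindent{\it B1: $z_1=q(u)\notin\gen w$ for some $u\in H$.} We may assume that $cN\leq\gen{z_1}$. Indeed, if $\rho\neq0$, write $N=\gen e\oplus N_1$ with $cN_1=0$. Choose $m\in\gen{pa}$ with $cm\in\gen w$ and $c(e+m)\in\gen{z_1}$, and replace $e$ by $e+m$. This changes neither $H$ nor the restriction of $q$ to $H$.

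Let $v\in I\cap H$. As $u$ is not exceptional, $\beta(u,v)+\beta(v,u)\in\gen{z_1}\cap\gen w=0$. So $q(u+v)=z_1+q(v)\notin\gen w$, and $2z_1\in D'(u+v)=\gen{z_1+q(v)}$. This forces $q(v)=0$. Hence there are no exceptional vectors, and $v\in\Rad\cap\Ker(\rho)$ by \eqref{nonex}.

Lemma \ref{L1} now gives $D'(H)=\gen{z_1}$, so $D(H)=\gen{z_1}$. Adding a multiple of $p^{n-1}$ to $c$, we arrange that $q(a)\in\gen{z_1}$ too. Finally, if $v\in I\setminus H$, then $\rho=0$, $q(v)=0$, and $v\perp H$ by \eqref{C1}, so $v\in\Rad$. We have type (I).

\smallskip
\noindent{\it B2: $q(H)\leq\gen w$.} By \eqref{C1} we have $I\neq V$, so $I=H$ and $q(a)\notin\gen w$. The subspace $K=\{v\in H:D(v)\leq\gen w\}$ is proper in $H$, and every vector of $H\setminus K$ is exceptional by \eqref{nonex}. Hence $n\geq3$, and the linear map on $H=N/pN$ induced by $y\mapsto p^{n-2}y$ sends $H\setminus K$ into $\gen z\setminus\{0\}$. So its image is $\gen z$ and its kernel is $K$. This gives the decomposition $N=\gen e\oplus N_1$ of type (IV), and the other conditions of that type follow from \eqref{polar} and \eqref{nonex}.

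\medskip
\noindent{\bf The converse.} We check \eqref{crit} for each type.

In types (I) and (II), $xy$ and $yx$ are congruent to $\ell(y)cx\in\gen{px}$ modulo $\gen z$, so we may assume $z\notin S(x)$. Then $Q(x)=0$, and in both types $x\in\Rad\cap\Ker(\rho)$. Hence $xy=yx=\ell(y)cx$ and $\omega(x,y)=0$.

In types (III) and (IV) we use \eqref{C1} and \eqref{C2}. The former is clear in (III), and in (IV) it holds because $Q(v)\equiv\ell(v)^2q(a)$ modulo $\gen w$. For the latter, $y^2=0$ implies $D'(y)=0$. If $y^2\neq0$, then $\gen{q(y)}=\gen w$, and either $D'(y)=\gen w$, or $n\geq3$ and $D'(y)\leq\gen{w,p^{n-2}y}=\gen{w,p^{n-2}x}$.

In types (V) and (VI) it suffices to verify \eqref{ast}. This is clear if $\pi(x)=0$, or if $\pi(x)$ and $x^2$ are independent, which settles (V). In (VI) they are independent for $x=e+su$. For $x=a+te+su$ they are dependent only if $s^2=g(t)$ in $\F_p$. Then $s=g(t)=0$, and the last hypothesis applies.
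\end{proof}

\begin{ex}
Type (VI) occurs for both primes. Let $M=\gen a\oplus\gen e\oplus\gen u$, with summands of orders $p^2,p^2,p$. Let $\omega=0$ and $u^2=pe$, and let distinct generators have product $0$. For $p=3$ put $a^2=3e-3a$ and $e^2=3a$. Then $g=X^3-X-1$ takes only the value $-1$. For $p=5$ put $a^2=10a$ and $e^2=5a$. Then $g=X^3+2X$ takes the values $0,3,2,3,2$, and $D(a)=\gen{5a}$.
\end{ex}

\section{Infinite Dedekind skew braces and the prime 2}

We return to arbitrary primes and to the notation of Section 3. Elements of large order leave room for only one construction.

\begin{defn}\label{aniso}
Let $(B,+)$ be a group whose derived subgroup lies in a central subgroup $C=\bigoplus_{p\in P}\gen{z_p}_+$, where $P$ is a set of primes and $z_p$ has order $p$. For $p\in P$, let $x\mapsto x_p$ be a homomorphism, trivial on $C$, from $B$ onto an $\F_p$-space $V_p$ of dimension $1$ or $2$. Let $f_p$ be a bilinear form on $V_p$ with $f_p(v,v)\neq0$ for $v\neq0$. Suppose that each $x$ has $x_p=0$ for almost all $p$, and that the $z_p$-component of $[x,y]_+$ depends only on $x_p$ and $y_p$. Then
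$$x\circ y=x+y+\sum_{p\in P}f_p(x_p,y_p)z_p$$
defines a skew brace of class at most $2$, which we call {\it anisotropic}.
\end{defn}

\begin{theo}\label{large}
Every anisotropic skew brace is Dedekind. Conversely, let $B$ be a hypercentral Dedekind skew brace which is either non-periodic or a $p$-skew brace of infinite exponent. Then $B$ is anisotropic.
\end{theo}
\begin{proof}
In an anisotropic skew brace, $\gen{x\ast x}$ contains $z_p$ whenever $x_p\neq0$, so (F2) applies. For the converse, we first prove that
\begin{equation}\label{square}
[x,B]\leq\gen{x\ast x}\qquad\text{for all }x\in B.
\end{equation}
Let $u$ be one of $x\ast y$, $y\ast x$, $[x,y]_+$. Suppose that $d$ is central in $\gen{x,y,d}$. Replacing $x$ by $x+kd$ changes neither $u$ nor $x\ast x$. So, by (F1), we have $u\in\gen{x+kd}_+$ modulo $\gen{x\ast x}$, for every integer $k$. We now make a suitable choice of $d$.

If $B$ is non-periodic, we may assume that it is finitely generated. Then $B'$ is finite by (F4) and (F5). The centre contains an element $d$ of infinite order, since otherwise Lemma \ref{z2} would show that all upper central factors have finite exponent. Some $x+kd$ has infinite order, while $u$ is periodic, so $u\in\gen{x\ast x}$.

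If $B$ is a $p$-skew brace of infinite exponent, let $p^e$ be the exponent of the finite ideal $F=\gen{x,y}$. Choose $b\in\Phi$ of large order, and let $d\in\gen b_+$ have order $p^{2e}$. Both groups of $\gen b$ are cyclic by Lemma \ref{frat}, and the ideal $F_1=F+\gen d_+$ has order at most $p^{2e}|F|$. So, if the order of $b$ is large enough, $\lambda_d$ is trivial on $F_1$ and $d\in\gen{p^eb}_+$. For $g\in F$, the elements $g\ast b$ and $[g,b]_+$ lie in $F\cap\gen b_+$, and hence $\lambda_g$ and $\iota_g$ fix $d$. Thus $d$ is central in $F_1$. Modulo $\gen{x\ast x}$, it has maximal order in the abelian group $\gen{x,d}_+$, which is therefore $\gen d_+\oplus\gen{x'}_+$ for some $x'\in x+\gen d_+$. In this quotient $u\in\gen{x'}_+\cap\gen{x'+d}_+=\{0\}$. This proves \eqref{square}.

Next let $b\in B'$. Choose a finitely generated sub-skew brace $A$ with $b\in A'$, and put $I=\gen{b\ast b}$. By \eqref{square}, Lemma \ref{z2} applies to $b$ in $A/[I,A]$, and it gives $I=[I,A]$. As $A$ is centrally nilpotent, $I=\{0\}$, so $b\in Z(B)$ by \eqref{square}. Thus $B'\leq Z(B)$, and $\ast$ is biadditive by \eqref{star}.

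For every prime $p$, condition \eqref{square} for $px$ gives $p(x\ast x)\in\gen{p^2(x\ast x)}_+$. So $x\ast x$ has finite square-free order, and $B'$ is a direct sum of elementary abelian groups. Apply Lemma \ref{L1} to the $p$-components of $\ast$ and $[\cdot,\cdot]_+$. It shows that the $p$-component of $B'$ has order at most $p$. By \eqref{square}, the $p$-component of $x\ast x$ vanishes only on the common radical of these two forms. The quotient $V_p$ by this radical has dimension at most $2$, by the Chevalley--Warning theorem. So Definition \ref{aniso} is satisfied with $C=B'$.
\end{proof}

Theorems \ref{main} and \ref{large} leave out only the $2$-skew braces of finite exponent. The next result includes them. We have made no effort to improve its constants for $p=2$.

\begin{theo}\label{uniform}
Let $B$ be a Dedekind $p$-skew brace.
\begin{itemize}
\item[\textnormal{(1)}] $pB'$ is a finite cyclic ideal containing $[B',B]$. In particular, $B$ is centrally nilpotent.
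\item[\textnormal{(2)}] $|B':pB'|$ is at most $p^2$ if $p$ is odd, and at most $2^{10}$ if $p=2$.
\item[\textnormal{(3)}] $(B/Z(B),+)$ has a cyclic subgroup whose index is at most $p^2$ if $p$ is odd, and at most $2^{90}$ if $p=2$.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem \ref{large} we may assume that $B$ has finite exponent. Lemma \ref{frat} gives $[B',B]\leq pB'$. If $B$ is positive, then $pB'=\gen{pca}_+$ by Theorem \ref{linear}.

For $p$ odd we inspect Theorem \ref{main}. The ideal $B'$ lies in a subgroup with two generators, namely $ca,z$ in types (I) and (II), $a^2,w$ in (III), $pa,p^{n-2}e$ in (IV), and $\pi(a),\pi(e)$ in (V) and (VI). In types (I), (III) and (IV), the central subgroup $N\cap\Rad$ has index at most $p^2$ in $N$, by the Chevalley--Warning theorem. In the other types $\Rad\cap\Ker(\pi)$ is central of index at most $p^3$. This proves the result for $p$ odd, so let $p=2$.

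\smallskip
(a) {\it If $A$ is an abelian sub-skew brace, then $A/(A\cap Z(B))$ is isomorphic to a $2$-generator subgroup of $[A,B]$.} Every subgroup of $A$ is an ideal. So, for $y\in B$, the maps sending $x\in A$ to $x\ast y$, $y\ast x$ and $[y,x]_+$ are endomorphisms of $A$ by \eqref{star}, and each is multiplication by an integer. Among all these maps choose one whose integer has the least $2$-adic valuation. Its kernel is $A\cap Z(B)$, and its image lies in some $S(y)$.

\smallskip
(b) {\it If $2B'=\{0\}$, then $|B'|\leq2^{10}$ and $|B:Z(B)|\leq2^{82}$.} Here $B'$ is central, so $\ast$ and $[\cdot,\cdot]_+$ are bilinear maps on the $\F_2$-space $V=B/Z(B)$. By Lemma \ref{frat}, $\dim D(v)\leq2$ for all $v$. Choose $v$ with $\dim D(v)$ maximal. Then $D(v)$ is spanned by $T_1(v)$ and $T_2(v)$, where each $T_i$ is a map of the form $x\mapsto x\ast y$, $y\ast x$ or $[x,y]_+$. The $T_i$ have rank at most $2$, so their common kernel $K$ has codimension at most $4$. For $u\in K$ we have $D(v+u)\geq D(v)$, so equality holds and $D(u)\leq D(v)$. Hence $d=\dim B'\leq2+2\cdot4=10$.

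Suppose $\dim V>8d+2$. Orthogonality to a given vector amounts to at most $3d$ linear conditions. So the Chevalley--Warning theorem lets us choose, one after another, three independent and pairwise orthogonal zeros of $q$. The preimage of their span is an abelian sub-skew brace, and this contradicts (a). Thus (b) holds, and applying it to $B/2B'$ proves (2).

\smallskip
(c) {\it If $B$ is not positive, then $2\Phi$ is cyclic.} We may factor out $4\Phi$, so that $\chi$ and $\kappa$ take the values $\pm1$. Suppose first that $\kappa=1$, and choose $x$ with $\chi(x)=-1$. By \eqref{power}, $2\Phi$ is generated by the elements $4y$, and $4y=2(x\ast y)\in2S(x)=\gen{4x}_+$.

Suppose next that $\kappa(x)=-1$ for some $x$. Every $y$ with $\kappa(y)=-1$ has $4y=0$, since $\iota_y$ fixes $2y$. In particular $2S(x)$ is cyclic, and we factor it out, so that $2[x,B]=\{0\}$. If $\kappa(y)=1$, then \eqref{power} gives $4y=2[x,y]_+=0$, and then $2(g\ast y)=2[g,y]_+=0$ for all $g\in B$. The last two equalities also hold for $y=x$. By \eqref{star} and the usual commutator identity they hold for all $y$, so now $2\Phi=\{0\}$. This proves (c), and with it (1).

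\smallskip
To prove (3), let $B_0$ be a positive ideal of index at most $4$, with $B_0=B$ if $B$ is positive. Let $a$ and $N$ be given by Theorem \ref{linear} for $B_0$, and let $\Omega_0$ be the corresponding ideal $\Omega$. Then $B_0=\gen a_++N$ and $[N,B_0]\leq\Omega_0$. By (b), $A=Z(N)$ has index at most $2^{82}$ in $N$. If $B$ is positive, then $|A:A\cap Z(B)|\leq4$ by (a). Otherwise $4(B_0/\Omega_0)$ is cyclic by (c), so $N/\Omega_0$ has exponent at most $4$. Then $8A=\{0\}$, and (a) gives $|A:A\cap Z(B)|\leq2^6$. In both cases $\gen a_++Z(B)$ has index at most $2^{90}$.
\end{proof}

Passing to primary components, we obtain the following form of Baer's theorem.

\begin{cor}\label{baer}
Let $B$ be a finite Dedekind skew brace. Then $[B',B]$ is cyclic, and $B=Z(B)+\gen{x_1,\ldots,x_k}$ with $k\leq91$. If $B$ has odd order, one can take $k=3$.
\end{cor}

The next corollary shows that the hypothesis on the Hirsch length in \cite[Corollary 3.9 (2)]{CDDFT} is superfluous, as asked in the third part of \cite[Question 3.13]{CDDFT}.

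\begin{cor}\label{nilp}
A hypercentral Dedekind skew brace $B$ satisfies $B=Z_\omega(B)$. It is centrally nilpotent unless it is periodic and has infinitely many non-zero primary components.
\end{cor}
\begin{proof}
If $B$ is non-periodic, it has class at most $2$ by Theorem \ref{large}. Otherwise it is the direct product of its primary components, which are centrally nilpotent by Theorem \ref{uniform}.
\end{proof}

\begin{cor}\label{sol}
Let $(X,r)$ be a finite non-degenerate solution of the YBE. Its structure skew brace $G=G(X,r)$ is Dedekind if and only if it is anisotropic. In this case $|G'|$ is square-free, and $G/Z(G)$ is abelian of order dividing $|G'|^2$.
\end{cor}
\begin{proof}
The maps $\lambda_g$ and $\iota_g$ permute the image of $X$, which is a finite generating set of $(G,+)$. So the socle $\Ker(\lambda)\cap Z(G,+)$ is finitely generated and has finite index, and $G$ is almost polycyclic. It is non-periodic, because it maps onto $\Z$. Now apply (F3) and Theorem~\ref{large}.
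\end{proof}

We close with the case in which an explicit list is still missing.

\begin{quest}
Which families replace those of Theorem \ref{main} when $p=2$, and what are the best constants in Theorem \ref{uniform} for this prime?
\end{quest}

\end{document}
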